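\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}{Example}
\newtheorem*{excont}{Example 1 (Continued)}
\newtheorem*{condB}{Condition $\mathcal B(x_n;\boldsymbol t_n)$}
\newtheorem*{condBB}{Condition $\overline{\mathcal B}(x_n;\boldsymbol t_n)$}

\newcommand{\NN}{\mathbb N}
\newcommand{\Zd}{{\mathbb Z^d}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\I}[1]{\boldsymbol 1\{#1\}}
\newcommand{\bb}[1]{\boldsymbol{#1}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
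\newcommand{\cB}{\mathcal B(x_n;\boldsymbol t_n)}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Sharp Poisson approximation for extremal clusters\\ on arbitrary index sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the clusters of high values of a random field on an arbitrary finite subset of $\Zd$, with no assumption of stationarity, geometric regularity or anti-clustering. The set is cut into boxes, each containing an exceedance with probability at most $\eps$, and $\beta$ measures the dependence between maxima over separated unions of boxes. If the probability of no exceedance is bounded away from zero, we show that the total variation error in the Poisson approximation of cluster counts lies between $\beta/3$ and $(\beta+\eps)^{1-o(1)}$. The order of the $o(1)$ term is determined. In particular, we obtain a necessary and sufficient mixing condition. The Poisson limit theorems of R{\o}nn-Nielsen and Stehr for unions of convex sets are special cases.

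We also extend O'Brien's formula for the maximum to arbitrary index sets, and show that a mixing condition on maxima alone gives compound Poisson limits for exceedance counts. In one dimension, Leadbetter's condition $D(x_n)$ suffices for the latter.
\end{abstract}

\noindent\emph{Keywords:} Extreme value theory; random fields; extremal index; cluster counting process; Poisson approximation; void probabilities.

\section{Introduction}

The subject of this paper is the clustering of high values of a random field $(\xi_v)_{v\in\Zd}$ observed on finite sets $D_n\subseteq\Zd$. We determine when the clusters of exceedances over levels $x_n$ are approximately Poisson distributed, and with what error, without restricting the sets $D_n$. The classical theory for stationary sequences is presented in \cite{LLR}.

Our starting point is the work of R{\o}nn-Nielsen and Stehr \cite{RS}. There, the field is stationary, and $D_n$ consists of the lattice points in a union of boundedly many convex bodies that fills a positive fraction of a box. The set is cut into about $k_n$ smaller boxes, and a mixing coefficient $\alpha_n$ must satisfy $k_n\alpha_n\to0$. Under a local condition with index $\theta\in(0,1]$, they prove that
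\begin{equation}\label{eq:equiv}
|D_n|\PP(\xi_0>x_n)\to\tau
\quad\Longleftrightarrow\quad
\PP\bigl(\max_{v\in D_n}\xi_v\le x_n\bigr)\to e^{-\theta\tau},
\end{equation}
and that two cluster counting processes converge weakly to a Poisson process.

The geometry has since been relaxed for regularly varying fields. In \cite{SR}, a stochastic volatility model is treated on sets that are well approximated by unions of boxes and still fill a positive fraction of a box. Passeggeri and Wintenberger \cite{PW}, extending results for boxes such as those of \cite{BP}, allow sparse sets. They require an anti-clustering condition, an approximate factorization of Laplace functionals, and that the local patterns of $D_n$ concentrate on countably many shapes. These shapes turn out to be finite unions of translated lattices.

Our main result needs no geometric assumption, stationarity, regular variation or local condition. Cut a finite set $D$ by a grid of boxes, and let $\eps$ be the largest probability that a box contains an exceedance of the level $x$. With $M_\xi(A)=\max_{v\in A}\xi_v$, put
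\[
\beta=\max\bigl|\PP(M_\xi(A\cup B)\le x)-\PP(M_\xi(A)\le x)\PP(M_\xi(B)\le x)\bigr|,
\]
where $A,B\subseteq D$ range over separated unions of boxes. Sort the possible clusters into $G$ classes in any way, for instance by position or shape. Let $\Delta_G$ be the largest total variation distance between the resulting counts and independent Poisson variables with certain explicit means. If $\PP(M_\xi(D)\le x)$ is bounded away from zero, then for small $\delta=\beta+\eps$,
\begin{equation}\label{eq:intro}
\frac\beta3\le\Delta_G\le\delta^{\,1-C/\log\log(1/\delta)} .
\end{equation}
The constant $C$ depends neither on $D$ nor on the number of boxes. Thus, when $\eps\to0$, the condition $\beta\to0$ is necessary and sufficient for uniform Poisson approximation. We show that the upper bound is optimal apart from the value of $C$, even for stationary fields on cubes. In particular, no bound linear in $\delta$ holds. We also show that the mixing condition by itself keeps clusters small and far apart.

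The estimate \eqref{eq:intro} may be viewed as a quantitative relative of R\'enyi's characterization of the Poisson process by its void probabilities \cite{Renyi}. The error bounds in \cite{AGG,BNX,CO} rest on the Stein--Chen method and on measures of dependence between $\sigma$-algebras. In contrast, \eqref{eq:intro} involves only distribution functions of maxima, and the mixing coefficient is not summed over the boxes.

Next we consider the maximum. We prove that the formula
\begin{equation}\label{eq:obrien}
\PP(M_\xi(D_n)\le x_n)=\exp\Bigl(-\sum_{v\in D_n}\PP\bigl(M_\xi(A_v^n\cap D_n)\le x_n<\xi_v\bigr)\Bigr)+o(1),
\end{equation}
where $A^n_v$ is a one-sided neighborhood of $v$, holds exactly when a certain count is uniformly integrable. The formula is due to O'Brien \cite{OB} for intervals, and was extended to boxes in \cite{Soja} and to unions of convex bodies in \cite{RS}. For stationary fields on sets with small boundary, we deduce \eqref{eq:equiv} and a homogeneous Poisson limit. This contains Theorems 3.3, 4.1, 4.2 and 6.1 of \cite{RS}.

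Finally, we count the exceedances within clusters. Hsing, H\"usler and Leadbetter \cite{HHL} showed that limits of the exceedance process of a stationary sequence are compound Poisson under a condition $\Delta(x_n)$, which concerns all events generated by the exceedances. We obtain compound Poisson approximation on arbitrary index sets from a condition on maxima only, and we show that Leadbetter's weaker condition $D(x_n)$ suffices for sequences. All our results concern one level at a time. Unlike \cite{BP,PW}, they do not describe the heights of the exceedances.

Section~\ref{sec:prelim} introduces the mixing condition and compares it with the assumptions of \cite{RS}. The main theorem and its optimality are found in Section~\ref{sec:count}. Section~\ref{sec:max} treats the maximum, and Section~\ref{sec:folner} treats sets with small boundary. Cluster sizes are the topic of Sections~\ref{sec:size} and~\ref{sec:one}. The two appendices prove the main theorem.

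\section{Mixing condition and preliminaries}\label{sec:prelim}

Distances and diameters in $\Zd$ refer to the maximum norm $\|\cdot\|$. We write $|A|$ for the cardinality of a finite set, $\Po(\lambda)$ for the Poisson distribution, and $\dTV$ for the total variation distance, in which a random element stands for its law. A bold vector acts on sets by coordinate-wise multiplication, and $M_\xi(\emptyset)=-\infty$. An integer $s\ge0$ is fixed throughout. Two sets $A,B\subseteq\Zd$ are \emph{separated} if $\|z-z'\|>s$ for all $z\in A$ and $z'\in B$.

Let $(\xi_v)_{v\in\Zd}$ be a real random field, $D\subseteq\Zd$ a finite non-empty set, $x$ a level and $\bb t\in\NN^d$ a vector of side lengths. For $z\in\Zd$ and $A\subseteq\Zd$, put
\[
I_z=\bb t(z+[0,1)^d)\cap\Zd,\qquad J_z=I_z\cap D,\qquad J_A=\bigcup_{z\in A}J_z .
\]
The boxes that meet $D$, and those that contain an exceedance, are indexed by
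\[
Z=\{z: J_z\ne\emptyset\}\qquad\text{and}\qquad X=\{z\in Z: M_\xi(J_z)>x\}.
\]

\begin{definition}
A \emph{cluster} is a connected component of $X$ in the graph that joins points at distance at most $s$.
\end{definition}

For $s=0$, each box containing an exceedance is a cluster. For $s=1$, neighboring boxes of this kind are merged. Define
\[
\varphi(A)=\PP(M_\xi(J_A)\le x)=\PP(X\cap A=\emptyset),
\]
and
\[
\lambda=-\log\PP(M_\xi(D)\le x),\qquad
\eps=\max_{z}\PP(z\in X),\qquad
\beta=\max_{A,B}|\varphi(A\cup B)-\varphi(A)\varphi(B)|,
\]
where the last maximum is over separated sets. We occasionally use the summed coefficient
\[
\beta^\Sigma=\sum_{z\in Z}\max_B|\varphi(\{z\}\cup B)-\varphi(\{z\})\varphi(B)|,
\]
where $B$ is separated from $\{z\}$. In asymptotic statements, $D$, $x$, $\bb t$ and the field may all depend on $n$, and we write $X_n$, $\lambda_n$, $\beta_n$ and so on.

\begin{condB}
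This condition holds if $\beta_n\to0$ and $\eps_n\to0$ as $n\to\infty$.
\end{condB}

\begin{example}\label{ex:rho}
Let the field be stationary, and let $\rho^*(r)$ be the supremum of the correlations between square integrable functions of $(\xi_v)_{v\in A}$ and of $(\xi_v)_{v\in B}$, over sets at distance at least $r$. Suppose that $\rho^*(r)\to0$, however slowly. Let $D_n$ be any finite sets such that $|D_n|\to\infty$ and $|D_n|\PP(\xi_0>x_n)$ is bounded. Take $s=1$ and cubes of side $t_n\to\infty$ with $t_n^d=o(|D_n|)$. Then $\beta_n\le\rho^*(t_n)$ and $\eps_n\le t_n^d\,\PP(\xi_0>x_n)$, so $\cB$ holds.
\end{example}

For comparison, we recall the geometric and mixing assumptions of \cite{RS}.

\begin{assumption}\label{ass:RS}
The field is stationary and $D_n=C_n\cap\Zd$, where $C_n\subseteq\bb c_n[-c,c]^d$ is a union of $p$ convex bodies. Each $c_{n,\ell}\to\infty$, and the volume of $C_n$ is asymptotic to $c_{n,1}\cdots c_{n,d}$. Furthermore,
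\begin{equation}\label{eq:maxmix}
\bigl|\PP(M_\xi(A\cup B)\le x_n)-\PP(M_\xi(A)\le x_n)\PP(M_\xi(B)\le x_n)\bigr|\le\alpha_n
\end{equation}
whenever $A,B\subseteq D_n$, the set $A$ is a box, and $B-A$ avoids the centered ellipsoid with semi-axes $\gamma_{n,1},\dots,\gamma_{n,d}$. Finally, $k_n\to\infty$, $k_n\alpha_n\to0$, $t_{n,\ell}=\lfloor c_{n,\ell}/k_n^{1/d}\rfloor\to\infty$ and $\gamma_{n,\ell}=o(t_{n,\ell})$.
\end{assumption}

In this setting, $\bb t_n^{-1}C_n$ lies in a cube of side $O(k_n^{1/d})$. By Steiner's formula, a neighborhood of fixed radius of the boundary of a convex subset of this cube has volume $O(k_n^{1-1/d})$; compare \cite[Theorem~2.4]{RS}. Hence, for fixed $R$,
\begin{equation}\label{eq:steiner}
\bigl|\{z\in\Zd:\bb t_n(z+[-R,R]^d)\text{ meets }\partial C_n\}\bigr|=O(k_n^{1-1/d}).
\end{equation}
In particular, $|Z_n|\sim k_n$ and $|I_0|\sim|D_n|/k_n$.

\begin{lemma}\label{lem:RS}
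Let Assumption~\ref{ass:RS} hold, let $|D_n|\PP(\xi_0>x_n)$ be bounded, and take $s=0$. Then $\eps_n=O(1/k_n)$ and
\[
\beta_n\le2\beta_n^\Sigma=O\Bigl(k_n\alpha_n+\sum_{\ell=1}^d\frac{1+\gamma_{n,\ell}}{t_{n,\ell}}+k_n^{-1/d}\Bigr)\to0 .
\]
\end{lemma}

\begin{proof}
We have $\eps_n\le|I_0|\PP(\xi_0>x_n)=O(1/k_n)$. Removing one point at a time shows that $|\varphi_n(A)-\prod_{z\in A}\varphi_n(\{z\})|$ is at most the sum of the terms of $\beta^\Sigma_n$ with $z\in A$. Applying this to disjoint $A$ and $B$ and to their union gives $\beta_n\le2\beta^\Sigma_n$.

The term of $\beta_n^\Sigma$ indexed by $z$ is the largest absolute covariance of $\I{M_\xi(J_z)>x_n}$ and $\I{M_\xi(J_B)>x_n}$ with $z\notin B$. It is at most $\eps_n$, so by \eqref{eq:steiner} the boxes not contained in $D_n$ contribute $O(k_n^{-1/d})$. If $I_z\subseteq D_n$, form $H_z$ by removing $\lceil\gamma_{n,\ell}\rceil$ layers from both ends of $I_z$ in each direction $\ell$. By \eqref{eq:maxmix} with $A=H_z$, the term is at most $\alpha_n+|I_z\setminus H_z|\PP(\xi_0>x_n)$. Summation over $z$ completes the proof.
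\end{proof}

The next lemma replaces the usual blocking construction when the index sets have no structure.

\begin{lemma}\label{lem:group}
Suppose that $\cB$ holds and $\EE|X_n|\le\tau<\infty$ for all $n$. Let $h>0$ and $k=\lfloor\tau/h\rfloor+1$. For large $n$ there are pairwise separated, possibly empty, sets $Z_{n,1},\dots,Z_{n,k}\subseteq Z_n$ with
\[
\EE|X_n\cap Z_{n,j}|\le2h\qquad\text{and}\qquad\EE\Bigl|X_n\setminus\bigcup_jZ_{n,j}\Bigr|\to0 .
\]
Moreover, $\limsup_n\lambda_n<\infty$.
\end{lemma}

\begin{proof}
Give $z$ the weight $\PP(z\in X_n)$, and choose integers $r_n\to\infty$ with $r_n^d\eps_n\le h$ for large $n$. Consider a periodic array of cubes of side $r_n$ with gaps of width $s$. By averaging, some translate of the array leaves a weight of at most $ds\tau/r_n$ in the gaps. Each cube has weight at most $h$. Collect the cubes into groups, closing a group as soon as its weight exceeds $h$. This produces at most $k$ groups, each of weight at most $2h$. Taking $h=1/4$, we get $\varphi_n(Z_n)\ge2^{-k}-k\beta_n-o(1)$, which proves the last claim.
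\end{proof}

\section{Poisson approximation of cluster counts}\label{sec:count}

Let $\cK$ be the collection of non-empty subsets of $Z$. For $\cA\subseteq\cK$, let $N(\cA)$ be the number of clusters that belong to $\cA$, and let $W=N(\cK)$ be the total number. The approximating intensity is
\[
\mu(\cA)=\sum_{K\in\cA:\ \operatorname{diam}K\le s}\frac{\PP(X=K)}{\PP(X=\emptyset)} .
\]
For $G\in\NN$, define
\[
\Delta_G=\max\ \dTV\Bigl(\bigl(N(\cA_1),\dots,N(\cA_G)\bigr),\ \bigotimes_{g=1}^G\Po(\mu(\cA_g))\Bigr),
\]
where the maximum is over all pairwise disjoint, possibly empty, $\cA_1,\dots,\cA_G\subseteq\cK$.

We also consider the event
\[
E_R=\{\text{no }z,z'\in X\text{ satisfy }s<\|z-z'\|\le R\}.
\]
If $R\ge2s$, the relation $\|z-z'\|\le s$ is transitive on $X$ when $E_R$ occurs. Every cluster then has diameter at most $s$, and distinct clusters are more than $R$ apart. Lastly, for $\delta>0$, put
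\[
m(\delta)=\min\{m\in\NN:m!\ge1/\delta\}.
\]
As $\delta\to0$ we have $m(\delta)\sim\log(1/\delta)/\log\log(1/\delta)$, so the following theorem gives \eqref{eq:intro}. It is proved in Appendix~\ref{app:proof}.

\begin{theorem}\label{thm:main}
Let $G\in\NN$ and $0<\tau<\infty$. There is a constant $C=C(d,s,G,\tau)$ such that the following holds for every random field, finite set $D$, level $x$ and vector $\bb t$ with $\lambda\le\tau$.
\begin{enumerate}
\item[(i)] For every $\delta>0$ with $\delta\ge\beta+\eps$,
\[
\beta/3\le\Delta_G\le C^{m(\delta)}\delta .
\]
\item[(ii)] For every $R\in\NN$ and every $\delta>0$ with $\delta\ge\beta+R^d\eps$,
\[
\PP(E_R^c)\le C^{m(\delta)}\delta .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:iff}
Let $(D_n)$ be any sequence of finite sets, and suppose that $\eps_n\to0$ and $\limsup_n\lambda_n<\infty$. Then $\Delta_{G,n}\to0$ for all $G$ if and only if $\beta_n\to0$. In that case $\mu_n(\cK_n)-\lambda_n\to0$ and $\dTV(W_n,\Po(\lambda_n))\to0$, and $\PP(E_{R_n})\to1$ whenever $R_n^d\eps_n\to0$.
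\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}, and note that $|e^{-\lambda}-e^{-\mu(\cK)}|\le\Delta_1$ because $\PP(W=0)=e^{-\lambda}$.
\end{proof}

We have made no attempt to obtain a good value of $C$. However, a factor exponential in $m(\delta)$ is unavoidable, whatever Poisson mean is used.

\begin{theorem}\label{thm:sharp}
For all $d$ and $s$ there is a positive sequence $\delta_k\to0$ with the following property. For each $k$ there are a stationary field, a cube $D$, a level and a grid such that $\lambda=1$, $\beta+\eps\le\delta_k$ and
\[
\inf_{\lambda'\ge0}\dTV(W,\Po(\lambda'))\ge\tfrac1{80}\,2^{m(\delta_k)}\delta_k .
\]
\end{theorem}

\begin{proof}
For $k\ge4$, put $\eta=2^{-k}e^{-1}/(2k)!$ and $\delta_k=4^{1-k}\eta$. Since $1/\delta_k\le8^k(2k)!\le(3k)!$, we have $m(\delta_k)\le3k$. Consider
\[
f(y)=e^{y-1}+\eta\,y^k(1-y)^k .
\]
The second term has degree $2k$, and its coefficients have absolute value at most $e^{-1}/(2k)!$. Hence $f$ is the generating function of a random variable $H$ in $\NN_0$, and $\dTV(H,\Po(1))=2^k\eta/2$.

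Place $H$ independent uniform points in $D=\{0,\dots,L-1\}^d$, extend the configuration periodically, and let $\xi$ be its indicator. This field is stationary. With $x=0$ and $\bb t=(1,\dots,1)$, we have $\varphi(A)=f(1-|A|/L^d)$ for $A\subseteq D$. Thus $\lambda=1$. Since $|f(y)-e^{y-1}|\le4^{-k}\eta$ on $[0,1]$, also $\beta\le3\cdot4^{-k}\eta$. As $L\to\infty$, both $\eps$ and $\PP(W\ne H)$ tend to $0$. For large $L$ we therefore have $\beta+\eps\le\delta_k$ and $\dTV(W,\Po(1))\ge2^k\eta/4$.

Let $u=\dTV(W,\Po(\lambda'))$. If $u\le1/10$, then $|e^{-\lambda'}-e^{-1}|\le u$ gives $|\lambda'-1|\le4u$, and so $\dTV(W,\Po(1))\le5u$. It follows that $u\ge2^k\eta/20=8^k\delta_k/80$. This inequality is trivial if $u>1/10$.
\end{proof}

\section{Distribution of the maximum}\label{sec:max}

Fix a translation invariant total order $\preceq$ on $\Zd$, and define
\begin{align*}
A_v^n&=\{u\in\Zd: v\prec u\text{ and }|u_\ell-v_\ell|\le(s+1)t_{n,\ell}\text{ for all }\ell\},\\
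V_n&=\sum_{v\in D_n}\I{M_\xi(A_v^n\cap D_n)\le x_n<\xi_v}.
\end{align*}
For $s=0$, the set $A_v^n$ is the neighborhood used in \cite{RS}. The sum in \eqref{eq:obrien} is $\EE V_n$.

\begin{theorem}\label{thm:max}
Let $(D_n)$ be any sequence of finite sets. Suppose that $\cB$ holds and $\limsup_n\lambda_n<\infty$. Then \eqref{eq:obrien} holds if and only if $(V_n)$ is uniformly integrable. In particular, it holds if $(|X_n|)$ is uniformly integrable.
\end{theorem}

\begin{proof}
On $E_{2s+1}$, two exceedance sites $u,v\in D_n$ satisfy $|u_\ell-v_\ell|\le(s+1)t_{n,\ell}$ for all $\ell$ exactly when their boxes belong to the same cluster. Then $V_n$ counts the last exceedance of each cluster, so $V_n=W_n$. Corollary~\ref{cor:iff} gives $\dTV(V_n,\Po(\lambda_n))\to0$.

Formula \eqref{eq:obrien} is equivalent to $\EE V_n-\lambda_n\to0$. Along any subsequence on which $\lambda_n$ converges, the non-negative variables $V_n$ converge in distribution, and their means converge to the mean of the limit if and only if they are uniformly integrable. This proves the equivalence. Finally, $V_n\le|X_n|$, since at most one site in each box is counted.
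\end{proof}

\begin{remark}
Uniform integrability is not automatic. Take $d=1$, $s=0$, $t_n=1$, $x_n=0$ and $D_n=\{1,\dots,n\}$. Let the field be i.i.d.\ Bernoulli$(1/n)$ with probability $1-1/n$, and i.i.d.\ Bernoulli$(1/2)$ otherwise. Then $\cB$ holds and $\lambda_n\to1$, whereas $\EE V_n\to5/4$. This is why $\mu$ is not defined through expected counts.
\end{remark}

\begin{lemma}\label{lem:ui}
Under the assumptions of Theorem~\ref{thm:max}, the sequence $(|X_n|)$ is uniformly integrable if
\begin{equation}\label{eq:ui}
\sup_n\sum_{\|z-z'\|>s}\PP(z,z'\in X_n)<\infty\qquad\text{or}\qquad\beta_n^\Sigma\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $b=(2s+1)^d$. In the first case $\EE|X_n|^2\le b\,\EE|X_n|+O(1)$, so the second moments are bounded.

In the second case, let $\psi_L(y)=1-(1-1/L)^y$ for an integer $L\ge2$, and let $Y_z$ count the points of $X_n$ at distance more than $s$ from $z$. Let $B$ contain each point of $Z_n$ at such a distance independently with probability $1/L$. Given $X_n$, the probability that $B$ meets $X_n$ is $\psi_L(Y_z)$. Averaging over $B$ therefore yields
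\[
\sum_z\EE\bigl[\I{z\in X_n}\psi_L(Y_z)\bigr]\le\EE|X_n|\;\EE\psi_L(|X_n|)+\beta_n^\Sigma .
\]
Since $\psi_L(y)\ge1/2$ for $y\ge L$, it follows that
\[
\EE\bigl[|X_n|\,\I{|X_n|>L+b}\bigr]\le2\,\EE|X_n|\;\EE\psi_L(|X_n|)+2\beta_n^\Sigma .
\]
On $E_{2s+1}$ we have $|X_n|\le bW_n$, so $(|X_n|)$ is tight and $\lim_L\limsup_n\EE\psi_L(|X_n|)=0$. Choosing $L$ such that this upper limit is below $1/4$ shows that $\EE|X_n|$ is bounded. Letting $L\to\infty$ then gives uniform integrability.
\end{proof}

\begin{corollary}\label{cor:index}
Let the field be stationary, let $(D_n)$ be any sequence of finite sets, and assume $\cB$ and \eqref{eq:ui}. If
\[
\theta_n:=\frac1{|D_n|}\sum_{v\in D_n}\PP\bigl(M_\xi(A_v^n\cap D_n)\le x_n\mid\xi_v>x_n\bigr)\to\theta\in(0,1],
\]
then \eqref{eq:equiv} holds for every $0\le\tau<\infty$.
\end{corollary}

\begin{proof}
Either side of \eqref{eq:equiv} implies $\limsup_n\lambda_n<\infty$; for the left side, use Lemma~\ref{lem:group}. Theorem~\ref{thm:max} and Lemma~\ref{lem:ui} now give $\lambda_n=\theta_n|D_n|\PP(\xi_0>x_n)+o(1)$.
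\end{proof}

\begin{excont}
The first alternative in \eqref{eq:ui} holds, by the random sign argument of Bradley \cite{Bradley}. Split a residue class of $Z_n$ modulo $2$ into two parts, and let $S'$ and $S''$ be the centered numbers of points of $X_n$ in the parts. When $\rho^*(t_n)\le1/2$, we have $\EE(S'+S'')^2\le3\,\EE(S'-S'')^2$. The average of the right side over all splittings is at most $3\,\EE|X_n|$. Hence $\EE|X_n|^2$ is bounded. Consequently, both the Poisson approximation and \eqref{eq:obrien} hold for these fields along every sequence of sets with $|D_n|\to\infty$.
\end{excont}

\section{Cluster counting on sets with small boundary}\label{sec:folner}

For a stationary field, the following assumption makes the limit homogeneous and removes $D_n$ from the formula for $\theta$. It does not restrict the diameter of $D_n$, the number of its components, or its density in a surrounding box.

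\begin{assumption}\label{ass:folner}
Only $o(|D_n|)$ sites $v\in D_n$ admit a $u\in\Zd\setminus D_n$ with $|u_\ell-v_\ell|\le(s+1)t_{n,\ell}$ for all $\ell$.
\end{assumption}

For $B\subseteq Z_n$, let $L_n(B)$ be the number of clusters whose last element with respect to $\preceq$ lies in $B$.

\begin{theorem}\label{thm:folner}
Let the field be stationary, and assume $\cB$, \eqref{eq:ui} and Assumption~\ref{ass:folner}. Suppose that
\[
\PP(M_\xi(A_0^n)\le x_n\mid\xi_0>x_n)\to\theta\in(0,1].
\]
Then \eqref{eq:equiv} holds for every $0\le\tau<\infty$. If $|D_n|\PP(\xi_0>x_n)\to\tau$, then for every $G$,
\[
\max\ \dTV\Bigl(\bigl(L_n(B^1),\dots,L_n(B^G)\bigr),\ \bigotimes_{g=1}^G\Po\bigl(\theta\tau|J_{B^g}|/|D_n|\bigr)\Bigr)\to0,
\]
where the maximum is over all pairwise disjoint $B^1,\dots,B^G\subseteq Z_n$.
\end{theorem}

\begin{proof}
Assumption~\ref{ass:folner} gives $\theta_n\to\theta$, so the first claim follows from Corollary~\ref{cor:index}. For the second, take any sequence $B_n\subseteq Z_n$, and let $\cA_n$ consist of the sets with last element in $B_n$. By Corollary~\ref{cor:iff}, it suffices to prove that $\mu_n(\cA_n)=\theta\tau|J_{B_n}|/|D_n|+o(1)$.

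Let $L_n'$ count the $z\in X_n\cap B_n$ that have no later point of $X_n$ within distance $s$. Then $L'_n=N_n(\cA_n)$ on $E_{2s+1}$, and $L_n'\le|X_n|$. Corollary~\ref{cor:iff} and Lemma~\ref{lem:ui} thus give $\mu_n(\cA_n)=\EE L'_n+o(1)$.

Call $z$ interior if $I_{z'}\subseteq D_n$ whenever $\|z'-z\|\le s$. By stationarity, all interior points of $B_n$ contribute the same amount to $\EE L_n'$. Write this amount as $q_n|I_0|$, where $q_n\le\PP(\xi_0>x_n)$ does not depend on $B_n$. By Assumption~\ref{ass:folner}, the other boxes contain $o(|D_n|)$ sites of $D_n$ and so contribute $o(1)$. Hence $\mu_n(\cA_n)=q_n|J_{B_n}|+o(1)$. The choice $B_n=Z_n$ shows that $q_n|D_n|=\lambda_n+o(1)\to\theta\tau$.
\end{proof}

\begin{remark}
Theorems 3.3, 4.1, 4.2 and 6.1 of \cite{RS} are recovered with $s=0$. In each of them $|D_n|\PP(\xi_0>x_n)$ is bounded. (For the reverse implication in \eqref{eq:equiv}, this follows from the first inequality of \cite[Lemma~3.2]{RS}.) Lemma~\ref{lem:RS} then gives $\cB$ and \eqref{eq:ui}, and \eqref{eq:steiner} gives Assumption~\ref{ass:folner}.

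The regions in which \cite{RS} counts clusters are dilations of fixed sets with boundary of measure zero, or unions of boundedly many convex sets. Each of them, like $D_n$, cuts only $o(k_n)$ of the boxes $I_z$. With probability tending to one, these boxes contain no exceedance and $E_{2d}$ occurs. On this event, both the box clusters and the distance-based clusters of \cite{RS} coincide with ours, because their linking distance joins all sites of one box and never joins boxes whose indices are more than $2d$ apart.
\end{remark}

\begin{example}
Recall that $(D_n)$ is a F{\o}lner sequence if $|D_n\cup(D_n+e_\ell)|\sim|D_n|$ for each unit vector $e_\ell$. Such a sequence satisfies Assumption~\ref{ass:folner} for every fixed $\bb t$, and hence for side lengths that tend to infinity slowly enough. The F{\o}lner property cannot be dispensed with in Theorem~\ref{thm:folner}. Indeed, let $\xi_v=\max(Y_v,Y_{v+e_\ell})$ with $(Y_v)$ i.i.d., let $|D_n|\to\infty$ and $|D_n|\PP(\xi_0>x_n)\to\tau>0$, and choose the grid as in Example~\ref{ex:rho}. The other hypotheses of the theorem hold with $\theta=1/2$, while
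\[
\lambda_n\sim\frac\tau2\cdot\frac{|D_n\cup(D_n+e_\ell)|}{|D_n|}.
\]
Thus \eqref{eq:equiv} holds for these $d$ fields only if $(D_n)$ is a F{\o}lner sequence.
\end{example}

\section{Number of points in clusters}\label{sec:size}

We return to general fields and arbitrary index sets. Maxima over whole boxes do not reveal how many exceedances a box contains, so we now allow subsets of boxes in the mixing condition.

\begin{condBB}
This condition holds if $\eps_n\to0$ and there are $\alpha_n\to0$ such that \eqref{eq:maxmix} is satisfied whenever $A\subseteq J_{A'}$ and $B\subseteq J_{B'}$ for some separated $A',B'\subseteq Z_n$.
\end{condBB}

The condition implies $\cB$, and it holds in Example~\ref{ex:rho}. It controls exceedance counts through the classical fact that a generating functional is the void probability of a thinned process; see \cite[Chapter~3]{Kallenberg}.

\begin{lemma}\label{lem:thin}
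Let $A_0,B_0$ be disjoint finite sets such that \eqref{eq:maxmix} holds for all $A\subseteq A_0$ and $B\subseteq B_0$. For numbers $w_v\in[0,1]$, put $\Psi(A)=\prod_{v\in A:\,\xi_v>x_n}w_v$. Then
\[
|\EE\Psi(A_0\cup B_0)-\EE\Psi(A_0)\,\EE\Psi(B_0)|\le\alpha_n .
\]
\end{lemma}

\begin{proof}
Keep each site $v$ with probability $1-w_v$, independently of the other sites and of the field. Given the field, $\Psi(A_0)$ is the probability that no exceedance in $A_0$ is kept, and likewise for $B_0$ and the union. The kept parts of $A_0$ and $B_0$ are independent. Apply \eqref{eq:maxmix} to them and average.
\end{proof}

Let $D_n=D_n^1\cup\dots\cup D_n^G$ be any partition. For $K\subseteq Z_n$, let $S_n(K)\in\NN_0^G$ list the numbers of exceedances in $J_K\cap D_n^1,\dots,J_K\cap D_n^G$. Define a point process and a measure on $\NN_0^G\setminus\{0\}$ by
\[
\Pi_n=\sum_{\text{clusters }K}\delta_{S_n(K)},\qquad
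\nu_n(\{y\})=\frac{\PP(\Pi_n=\delta_y)}{\PP(\Pi_n=0)} .
\]

\begin{theorem}\label{thm:size}
Suppose that $\overline{\mathcal B}(x_n;\bb t_n)$ holds and $\sum_{v\in D_n}\PP(\xi_v>x_n)\le\tau<\infty$ for all $n$. Then the total variation distance between $\Pi_n$ and a Poisson process with intensity $\nu_n$ tends to $0$. In particular, the distance between the vector of exceedance counts in $D_n^1,\dots,D_n^G$ and the compound Poisson law with L\'evy measure $\nu_n$ tends to $0$.
\end{theorem}

\begin{proof}
The processes $\Pi_n$ take values in a countable set. Only finitely many values correspond to a given total number of exceedances, so Markov's inequality makes their laws relatively compact in total variation. It suffices to show that each subsequential limit $\Pi$ is a Poisson process with a finite intensity $\nu$, since then $\nu_n\to\nu$ in $\ell^1$ along the subsequence.

Fix $h>0$ and take $Z_{n,1},\dots,Z_{n,k}$ from Lemma~\ref{lem:group}. Along a further subsequence, $(S_n(Z_{n,j}))_{j\le k}$ converges in distribution to some $(Y_j)_{j\le k}$. By repeated use of Lemma~\ref{lem:thin}, the joint generating function of the limit factorizes, so the $Y_j$ are independent. Moreover, $\sum_j\PP(Y_j\ne0)\le\tau$ and $\sum_j\PP(Y_j\ne0)^2\le2h\tau$.

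With probability tending to one, each cluster lies in one of the sets $Z_{n,j}$. By Corollary~\ref{cor:iff}, the number of clusters contained in $Z_{n,j}$ is asymptotically Poisson. A Poisson variable $H$ satisfies $\PP(H\ge2)\le\PP(H\ge1)^2$. Hence the probability that some $Z_{n,j}$ contains two clusters is at most
\[
\sum_j(\EE|X_n\cap Z_{n,j}|)^2+o(1)\le2h\tau+o(1).
\]
It follows that $\Pi$ is within $2h\tau$ of $\sum_{j:Y_j\ne0}\delta_{Y_j}$ in total variation.

A Bernoulli$(p)$ variable is within $p^2$ of $\Po(p)$. Therefore $\Pi$ is within $4h\tau$ of a Poisson process $\Pi^h$ whose intensity $\nu^h$ has mass at most $\tau$. Since $\nu^h(\{y\})=\PP(\Pi^h=\delta_y)/\PP(\Pi^h=0)$, the measures $\nu^h$ converge in $\ell^1$ as $h\to0$. Thus $\Pi$ is a Poisson process with finite intensity.
\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{thm:size}, let $S_n$ be the total number of exceedances in $D_n$. Suppose that $(S_n)$ is uniformly integrable, $\EE S_n\to\tau_0>0$ and $\lambda_n\to\theta\tau_0>0$. Then $\EE(S_n/W_n\mid W_n\in\mathcal L)\to1/\theta$ for every non-empty $\mathcal L\subseteq\NN$.
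\end{corollary}

\begin{proof}
Take $G=1$. The intensity $\nu$ of any subsequential limit has mass $\theta\tau_0$ and, by uniform integrability, first moment $\tau_0$. Given their number, the points of the limit are therefore i.i.d.\ with mean $1/\theta$. The expectations converge because $S_n/W_n\le S_n$ on $\{W_n\ge1\}$.
\end{proof}

This corollary complements \cite[Theorem~5.1]{RS} but does not contain it. That result uses mixing conditions for general events and does not assume uniform integrability.

\section{The special case of $d=1$}\label{sec:one}

A stationary sequence satisfies Leadbetter's condition $D(x_n)$ if there are positive integers $l_n=o(n)$ and numbers $\alpha_n\to0$ such that \eqref{eq:maxmix} holds for all $A,B\subseteq\{1,\dots,n\}$ with $\max A+l_n\le\min B$. Interlaced sets are not covered, but Lemma~\ref{lem:thin} still applies to consecutive blocks. Choose integers $k_n\to\infty$ with $k_n\alpha_n\to0$ and $k_nl_n=o(n)$. Let $S(A)$ be the number of exceedances in $A$, and put
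\[
r_n=\lfloor n/k_n\rfloor,\qquad\pi_n(j)=k_n\PP\bigl(S(\{1,\dots,r_n\})=j\bigr),\quad j\in\NN .
\]

\begin{theorem}
Let $(\xi_i)$ be stationary and satisfy $D(x_n)$, with $n\PP(\xi_0>x_n)\le\tau<\infty$. Let $\overline N_n=\sum_{i=1}^n\I{\xi_i>x_n}\delta_{i/n}$. For every continuous $f:[0,1]\to[0,\infty)$,
\[
\EE\exp\Bigl(-\int f\,d\overline N_n\Bigr)=\exp\Bigl(-\int_0^1\sum_{j\ge1}(1-e^{-jf(u)})\pi_n(j)\,du\Bigr)+o(1).
\]
Consequently, every subsequential limit of $(\overline N_n)$ is a homogeneous compound Poisson process, possibly the zero process.
\end{theorem}

\begin{proof}
Let $B_1,\dots,B_{k_n}$ be the consecutive blocks of length $r_n$, and let $B_b'$ be $B_b$ without its last $l_n$ sites. The sets $B'_b$ cover all but $o(n)$ sites, and $f$ is uniformly continuous. Hence $\int f\,d\overline N_n-\sum_bf(b/k_n)S(B'_b)\to0$ in $L^1$. By Lemma~\ref{lem:thin}, the left side of the claim is
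\[
\prod_b\EE e^{-f(b/k_n)S(B'_b)}+O(k_n\alpha_n)+o(1).
\]
Replacing each $B_b'$ by $B_b$ changes the product by at most $k_nl_n\PP(\xi_0>x_n)\to0$. It then equals $\prod_b(1-\Phi_n(f(b/k_n))/k_n)$, where $\Phi_n(y)=\sum_j(1-e^{-jy})\pi_n(j)$.

Since $\sum_jj\pi_n(j)\le\tau$, the function $\Phi_n$ is bounded by $\tau$ and is $\tau$-Lipschitz on $[0,\infty)$. The formula follows by taking logarithms and comparing with a Riemann sum. The same moment bound makes $(\pi_n)$ relatively compact in $\ell^1$, which gives the last claim.
\end{proof}

\appendix
\section{Auxiliary results}\label{app:aux}

In both appendices we assume $\lambda\le\tau$, so that $\varphi\ge e^{-\tau}$. The letter $C$ denotes constants that depend only on $d,s,G,\tau$ and may change between occurrences. Let $\Sigma_r=\{a\in[0,1]^r:\sum_ja_j\le1\}$, and let $e_1,\dots,e_r$ be the unit vectors. We begin with a version of Hyers' stability theorem \cite{Hyers}.

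\begin{lemma}\label{lem:hyers}
Let $h:\Sigma_r\to\mathbb R$ be bounded, and suppose that $|h(a+a')-h(a)-h(a')|\le\eta$ whenever $a,a',a+a'\in\Sigma_r$. Then $|h(a)-\sum_ja_jh(e_j)|\le4r\eta$ on $\Sigma_r$.
\end{lemma}

\begin{proof}
Fix $j$, and put $u(y)=h(ye_j)-yh(e_j)$ and $S=\sup_{[0,1]}|u|$. For $y\le1/2$ we have $|u(2y)-2u(y)|\le\eta$, so $|u(y)|\le(S+\eta)/2$. For $y>1/2$ we have $|u(y)|\le|u(1-y)|+\eta$, since $u(1)=0$. Hence $S\le(S+\eta)/2+\eta$, that is, $S\le3\eta$. It remains to note that $|h(a)-\sum_jh(a_je_j)|\le(r-1)\eta$.
\end{proof}

The next lemma is the central step. The mixing inequality is applied to a single pair of randomly chosen sets, which is why the number of boxes does not enter the error.

\begin{lemma}\label{lem:key}
Let $(U_i)_{i\in\mathcal I}$ be a finite family of independent random variables, independent of $X$. Let $\Lambda_i\subseteq\Zd$, $i\in\mathcal I$, be fixed sets of at most $\kappa$ points each, such that no point lies in more than $\kappa'$ of them. For $i\in\mathcal I$ and $j\le r$, let $T_{i,j}\subseteq\Lambda_i$ be a set determined by the whole family $U$. Assume that
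\begin{enumerate}
\item[(a)] $T_{i,j}$ and $T_{i',j'}$ are separated whenever $i\ne i'$;
\item[(b)] changing only $U_i$ leaves $T_{i',j}\setminus\Lambda_i$ unchanged for all $i'$ and $j$.
\end{enumerate}
Define
\[
f(a)=\EE\prod_{i\in\mathcal I}\Bigl(1-\sum_{j=1}^ra_j\I{X\cap T_{i,j}\ne\emptyset}\Bigr),\qquad\ell_j=-\log f(e_j).
\]
Then $0\le\ell_j\le\tau$, and for all $a\in\Sigma_r$,
\[
\Bigl|f(a)-\exp\Bigl(-\sum_ja_j\ell_j\Bigr)\Bigr|\le4re^{2\tau}(\beta+\kappa\kappa'\eps).
\]
\end{lemma}

\begin{proof}
Let $a,a',a+a'\in\Sigma_r$. Give each $i$ an independent label $\sigma_i$, equal to $(j,1)$ with probability $a_j$, to $(j,2)$ with probability $a_j'$, and to $0$ otherwise. Put
\[
A=\bigcup_{i,j:\ \sigma_i=(j,1)}T_{i,j},\qquad A'=\bigcup_{i,j:\ \sigma_i=(j,2)}T_{i,j}.
\]
Conditioning on $X$ and $U$ shows that
\[
f(a)=\EE\varphi(A),\qquad f(a')=\EE\varphi(A'),\qquad f(a+a')=\EE\varphi(A\cup A').
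\]
In particular, $e^{-\tau}\le f\le1$ on $\Sigma_r$. By (a), the sets $A$ and $A'$ are separated, so
\begin{equation}\label{eq:cov}
|f(a+a')-f(a)f(a')|\le\beta+|\operatorname{Cov}(\varphi(A),\varphi(A'))| .
\end{equation}

Let $A^{(i)}$ be the set obtained when $(U_i,\sigma_i)$ is replaced by an independent copy. The Efron--Stein inequality \cite[Theorem~3.1]{BLM} states that
\[
\operatorname{Var}\varphi(A)\le\sum_i\EE\bigl(\varphi(A^{(i)})-\varphi(A)\bigr)_+^2 .
\]
By (b) and $T_{i,j}\subseteq\Lambda_i$, the sets $A^{(i)}$ and $A$ agree outside $\Lambda_i$. Therefore
\[
\varphi(A^{(i)})-\varphi(A)\le\varphi(A\setminus\Lambda_i)-\varphi(A)=\PP(\emptyset\ne X\cap A\subseteq\Lambda_i\mid A).
\]
Each of these probabilities is at most $\kappa\eps$. Their sum is at most $\kappa'$, because a non-empty set is contained in at most $\kappa'$ of the $\Lambda_i$. Thus $\operatorname{Var}\varphi(A)\le\kappa\kappa'\eps$, and the same holds for $A'$.

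By \eqref{eq:cov} and the Cauchy--Schwarz inequality, $h=-\log f$ satisfies the assumption of Lemma~\ref{lem:hyers} with $\eta=e^{2\tau}(\beta+\kappa\kappa'\eps)$. The result follows since $y\mapsto e^{-y}$ is $1$-Lipschitz on $[0,\infty)$.
\end{proof}

We record the case of $r=1$ and non-random sets. If finitely many pairwise separated sets $T_i$ have at most $\kappa$ points each, and $H$ is the number of them that meet $X$, then
\begin{equation}\label{eq:pgf}
\Bigl|\EE y^H-\varphi\Bigl(\bigcup_iT_i\Bigr)^{1-y}\Bigr|\le C(\beta+\kappa\eps),\qquad0\le y\le1 .
\end{equation}

\begin{lemma}\label{lem:tail}
For every $m\in\NN$,
\[
\PP\bigl(|X|>(s+1)^dm\bigr)\le C^m(\beta+\eps+1/m!).
\]
\end{lemma}

\begin{proof}
Let $H$ be the number of points of $X$ in one of the $(s+1)^d$ residue classes modulo $s+1$. It is enough to bound $\PP(H\ge m)$. By \eqref{eq:pgf} with singletons, there is a Poisson variable $H'$ with mean at most $\tau$ such that $|\EE y^H-\EE y^{H'}|\le C(\beta+\eps)$ on $[0,1]$. Put $q=e^{-1/m}$ and
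\[
\psi(w)=\prod_{i=0}^{m-1}(1-q^{w-i}),\qquad w\in\NN_0 .
\]
Then $\psi(w)=0$ for $w<m$, whereas for $w\ge m$,
\[
1\ge\psi(w)\ge\prod_{i=1}^m(1-e^{-i/m})\ge\frac{m!}{(2m)^m}\ge(2e)^{-m}.
\]
Expanding the product gives $\psi(w)=\sum_{j=0}^mb_j(q^j)^w$ with $\sum_j|b_j|\le(1+e)^m$. Hence
\[
(2e)^{-m}\PP(H\ge m)\le\EE\psi(H)\le\PP(H'\ge m)+C(1+e)^m(\beta+\eps).
\]
Finally, $\PP(H'\ge m)\le\tau^m/m!$.
\end{proof}

For a power series $p$ in several variables, let $\|p\|_1$ be the sum of the absolute values of its coefficients. This norm is submultiplicative.

\begin{lemma}\label{lem:poly}
If $p$ is a polynomial in $r$ variables of total degree at most $k$, where $k\ge1$, then
\[
\|p\|_1\le(2e(r+1))^{rk}\sup_{\Sigma_r}|p| .
\]
\end{lemma}

\begin{proof}
Use Lagrange interpolation on the product grid $\{0,\frac1{rk},\dots,\frac k{rk}\}^r\subseteq\Sigma_r$. The basis polynomials in one variable are $\prod_{j\ne i}(rky-j)/(i-j)$, where $0\le i,j\le k$. Their norms sum to at most
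\[
\sum_{i=0}^k\frac{((r+1)k)^k}{i!\,(k-i)!}=\frac{(2(r+1)k)^k}{k!}\le(2e(r+1))^k .
\]
Taking the product over the $r$ variables gives the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

Fix $m\in\NN$ and put $k=(s+1)^dm$. We prove the two upper bounds in the form $C^m(\delta+1/m!)$. They follow as stated on taking $m=m(\delta)$ and doubling $C$.

\begin{proof}[Proof of part (ii)]
For $u\in\{0,\dots,2R+s-1\}^d$, consider those of the cubes
\[
Q_i=u+(2R+s)i+\{0,\dots,2R-1\}^d,\qquad i\in\Zd,
\]
that meet $Z$. They are pairwise separated. Let $A,B\subseteq Z$ be separated. Let $H_1$ be the number of sets $Q_i\cap(A\cup B)$ that meet $X$, and let $H_2$ be the corresponding number for the family of all $Q_i\cap A$ and all $Q_i\cap B$. Each family is pairwise separated, and the two have the same union. By \eqref{eq:pgf},
\[
\EE\bigl(2^{-H_1}-2^{-H_2}\bigr)\le C(\beta+R^d\eps).
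\]
We have $H_1\le H_2\le|X|$. The first inequality is strict on the event $F(u,A,B)$ that some cube meets both $X\cap A$ and $X\cap B$. Consequently,
\begin{equation}\label{eq:F}
\PP\bigl(F(u,A,B),\ |X|\le k\bigr)\le C2^k(\beta+R^d\eps).
\end{equation}

Now choose $u$ uniformly and toss a fair coin at each point of $\Zd$, all independently of each other and of $X$. Let $A$ consist of the points of $Z$ for which all coins within distance $s$ show heads. Let $B$ consist of the points of $Z$ whose own coin shows tails. These sets are separated.

Suppose that $z,z'\in Z$ and $s<\|z-z'\|\le R$. The two points lie in a common cube with probability at least $(R/(2R+s))^d\ge(2+s)^{-d}$. Independently of this, $z\in A$ and $z'\in B$ with probability $2^{-(2s+1)^d-1}$. Hence, given any value of $X$ for which $E_R$ fails, $F(u,A,B)$ has probability at least $1/C$. Averaging \eqref{eq:F} and applying Lemma~\ref{lem:tail} gives $\PP(E_R^c)\le C^m(\beta+R^d\eps+1/m!)$.
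\end{proof}

\begin{proof}[Proof of the lower bound in part (i)]
Let $\cK_A$ consist of the members of $\cK$ that meet $A$. Then $\varphi(A)=\PP(N(\cK_A)=0)$, so $|\varphi(A)-e^{-\mu(\cK_A)}|\le\Delta_1$. If $A$ and $B$ are separated, no set of diameter at most $s$ meets both, and so $\mu(\cK_{A\cup B})=\mu(\cK_A)+\mu(\cK_B)$. It follows that $\beta\le3\Delta_1\le3\Delta_G$.
\end{proof}

For the upper bound, we recover the generating function of the cluster counts by evaluating a truncation of the polynomial in Lemma~\ref{lem:key} outside the simplex. The test sets are placed by a hard-core rule of Mat\'ern type \cite{Matern}. The use of low-degree polynomials is related in spirit to approximate inclusion--exclusion \cite{LN}.

\begin{proof}[Proof of the upper bound in part (i)]
After adding one class, we may assume that $\cA_1,\dots,\cA_G$ partition $\cK$. Put $\eta=\beta+\eps+1/m!$ and $\Omega=E_{6s+1}\cap\{|X|\le k\}$. By the proof of part (ii) and Lemma~\ref{lem:tail},
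\begin{equation}\label{eq:omega}
\PP(\Omega^c)\le C^m\eta .
\end{equation}

\emph{Step 1: the test sets.} Let $Q=[-s,s]^d\cap\Zd$. Let $\mathcal P$ be the family of sets of diameter at most $s$ whose lexicographically last element is $0$; these are subsets of $Q$. For $P\in\mathcal P$ and $Y\subseteq Q$, inclusion--exclusion and the identity $\sum_{S\subseteq P}(-1)^{|S|}=0$ give
\begin{equation}\label{eq:ie}
\I{Y=P}=\sum_{S\subseteq P}(-1)^{|S|+1}\I{Y\cap((Q\setminus P)\cup S)\ne\emptyset}
=\sum_{T\subseteq Q}c_{P,T}\I{Y\cap T\ne\emptyset},
\end{equation}
with coefficients $c_{P,T}\in\{-1,0,1\}$ that do not depend on $Y$.

Let $\mathcal I$ be the set of points within distance $3s$ of $Z$, and let $(U_z)_{z\in\mathcal I}$ be independent Bernoulli$(1/2)$ variables, independent of $X$. Call $z\in Z$ \emph{selected} if $U_z=1$ and $U_{z'}=0$ whenever $0<\|z'-z\|\le3s$. This has probability $\rho=2^{-(6s+1)^d}$. Let $j=(g,P,T)$ range over all triples with $g\le G$, $P\in\mathcal P$ and $T\subseteq Q$. Their number $r$ depends only on $d,s,G$. Define
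\[
T_{z,j}=\begin{cases}z+T&\text{if $z$ is selected and }z+P\in\cA_g,\\ \emptyset&\text{otherwise.}\end{cases}
\]
Selected points are more than $3s$ apart, so condition (a) of Lemma~\ref{lem:key} holds. Condition (b) holds with $\Lambda_z=\{z':\|z'-z\|\le4s\}$, and we may take $\kappa=\kappa'=(8s+1)^d$. Let $f$ and $\ell_j$ be as in that lemma.

\emph{Step 2: truncation.} Define
\[
p(a)=\EE\Bigl[\bb 1_\Omega\prod_{z\in\mathcal I}\Bigl(1-\sum_ja_j\I{X\cap T_{z,j}\ne\emptyset}\Bigr)\Bigr],
\qquad
\tilde p(a)=\sum_{i=0}^k\frac1{i!}\Bigl(-\sum_ja_j\ell_j\Bigr)^i .
\]
A factor in the product differs from $1$ only if $z$ is selected and $z+Q$ meets $X$. These cubes are disjoint, so there are at most $|X|$ such factors. Thus $p$ has degree at most $k$.

On $\Sigma_r$ the product lies in $[0,1]$, so $|p-f|\le\PP(\Omega^c)$ there. Also, $\tilde p$ is within $\tau^{k+1}/(k+1)!$ of $\exp(-\sum_ja_j\ell_j)$ on $\Sigma_r$. Lemma~\ref{lem:key} and \eqref{eq:omega} therefore give $\sup_{\Sigma_r}|p-\tilde p|\le C^m\eta$. By Lemma~\ref{lem:poly},
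\begin{equation}\label{eq:coef}
\|p-\tilde p\|_1\le C^m\eta .
\end{equation}

\emph{Step 3: substitution.} For variables $w=(w_1,\dots,w_G)$, put
\[
a_{(g,P,T)}(w)=c_{P,T}(1-w_g)/\rho .
\]
By \eqref{eq:ie}, the factor indexed by $z$ in $p(a(w))$ is
\[
1-\frac{\I{z\text{ selected}}}{\rho}\sum_{g=1}^G(1-w_g)\sum_{P\in\mathcal P:\ z+P\in\cA_g}\I{X\cap(z+Q)=z+P}.
\]
On $\Omega$, the cluster of a point $z\in X$ is $X\cap(z+Q)$ and has diameter at most $s$. The inner sum is therefore $1$ if $z$ is the last point of a cluster in $\cA_g$, and $0$ otherwise. The last points of distinct clusters are more than $6s$ apart, so given $X$ they are selected independently. Averaging over $U$ yields
\begin{equation}\label{eq:subst}
p(a(w))=\EE\Bigl[\bb 1_\Omega\prod_gw_g^{N(\cA_g)}\Bigr].
\end{equation}

Furthermore, $\sum_ja_j(w)\ell_j=\sum_g\mu_g'(1-w_g)$ for some real numbers $\mu'_g$ with $|\mu_g'|\le r\tau/\rho$. By submultiplicativity, $\tilde p(a(w))$ is within $C^{k+1}/(k+1)!$ of $\exp(-\sum_g\mu'_g(1-w_g))$ in the norm $\|\cdot\|_1$. Since $\|a_j(w)\|_1\le2/\rho$, the substitution increases the norm in \eqref{eq:coef} by a factor of at most $(2/\rho)^k$. Combining these facts with \eqref{eq:omega} and \eqref{eq:subst}, we obtain
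\begin{equation}\label{eq:final}
\Bigl\|\EE\prod_gw_g^{N(\cA_g)}-\exp\Bigl(-\sum_g\mu_g'(1-w_g)\Bigr)\Bigr\|_1\le C^m\eta .
\end{equation}

\emph{Step 4: the means.} Let $b_0$ and $b_g$ be the constant term and the coefficient of $w_g$ in the first series of \eqref{eq:final}, and define $b_0'$ and $b_g'$ in the same way for the second. Then $b'_g=\mu'_gb'_0$ and $b_0=\PP(X=\emptyset)\ge e^{-\tau}$. The coefficient $b_g$ is the probability that $X$ is a single cluster belonging to $\cA_g$. A cluster of diameter more than $s$ cannot occur on $\Omega$, so $|b_g-b_0\mu(\cA_g)|\le\PP(\Omega^c)$. Hence
\[
b_0|\mu(\cA_g)-\mu_g'|\le\PP(\Omega^c)+|b_g-b_g'|+|\mu_g'|\,|b_0'-b_0|\le C^m\eta .
\]
We have $\mu(\cK)\le e^\tau$, and $\|e^u-e^{u'}\|_1\le\|u-u'\|_1\,e^{\max(\|u\|_1,\|u'\|_1)}$ for polynomials $u,u'$. Thus \eqref{eq:final} remains true with $\mu(\cA_g)$ in place of $\mu_g'$. Its left side is then twice the total variation distance in the definition of $\Delta_G$. The constants do not depend on the classes, so $\Delta_G\le C^m\eta$.
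\end{proof}

\end{document}
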